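\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\coChev}{coChev}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\oblv}{\mathrm{oblv}_{\mathrm{gr}}}
\newcommand{\BM}{C^{\mathrm{BM}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dq}{/\!\!/}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[Densities and stability via stalks]{Densities and stability of generalized configuration spaces via stalks}
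\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ho's theorems on homological densities and homological stability for the generalized configuration spaces of an irreducible scheme. The scheme may be singular, the characteristic is arbitrary, and the densities are computed as commutative algebras. The sum of the dual stalks of a sheaf on the symmetric powers is an exact faithful tensor functor. It turns the configuration spaces into the quotient of a polynomial ring by monomials in disjoint sets of variables, and both theorems follow because the ring is free over the subring generated by these monomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A monic polynomial of degree at least $2$ over $\mathbb F_q$ is squarefree with probability $1-q^{-1}$. Two monic polynomials of positive degrees are coprime with the same probability. Farb, Wolfson and Wood~\cite{FWW} discovered that coincidences of this kind also occur in the cohomology of the following spaces.

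\subsubsection{}
Let $X$ be an irreducible separated scheme of finite type and dimension $d\geq 1$ over an algebraically closed field $\Bbbk$. For $\bd\in\mathbb Z_{\geq0}^m$, put $\Sym^{\bd}X=\prod_k\Sym^{d_k}X$. Then
\[
 M=\bigsqcup_{\bd}\Sym^{\bd}X
\]
is the monoid of effective zero-cycles in $m$ colors. Fix positive integers $\bn=(n_1,\dots,n_m)$ with sum $N=|\bn|\geq2$, and write $\bn p$ for the cycle $(n_1p,\dots,n_mp)$. The \emph{generalized configuration spaces} are the pieces of the open subset
\[
 Z=\bigsqcup_{\bd}Z^{\bd}_{\bn}(X)\subset M
\]
of cycles that contain $\bn p$ for no point $p$. The value $\bn=\infty$ stands for $Z=M$. The two examples above are $\bn=(2)$ and $\bn=(1,1)$ on the affine line, and the general phenomenon is that the density of $Z$ in $M$ sees only $N$.

\subsection{The aim of this paper}
Ho~\cite{Ho} explained these coincidences by realizing the densities as relative tensor products of commutative algebras, and he proved homological stability in the same framework. His argument goes through factorization algebras on the Ran space, operadic Koszul duality, a cofiltration of the cobar construction and homotopy transfer for $L_\infty$-algebras.

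We prove the same theorems with none of these tools. The geometric part of our argument takes place in the abelian category of constructible sheaves, and it rests on the fact that pushforward along a finite map adds up stalks. The theorems are Ho's, and our contribution is the proof.

\subsection{Strategy and results}
\subsubsection{}\label{sss:algebras}
Let $\Lambda$ be a coefficient field of characteristic $0$ (see \S\ref{ss:conventions}). Write $\BM(Y)=R\Gamma_c(Y,\Lambda)^\vee\simeq C^*(Y,\omega_Y)$ for Borel--Moore chains, and $E\tw r=E[-2r](-r)$. Put
\[
 A_{m,\bn}=\bigoplus_{\bd}\BM(Z^{\bd}_{\bn}(X))\tw{d|\bd|},
\]
and call $\bd$ the \emph{weight}. For smooth $X$, the summands compute ordinary cohomology. Addition of cycles makes $A_{m,\bn}$ a commutative algebra, and restriction $A_{m,\infty}\to A_{m,\bn}$ is an algebra map (\S\ref{ss:algebras}). Set
\[
 V=\BM(X)\tw d,\qquad W=\BM(X)\tw{dN}.
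\]
We place $W$ in weight $\bn$, and write $V_k$ for a copy of $V$ in weight $\one_k$, the $k$-th unit vector.

\subsubsection{}\label{sss:augmentation}
The algebra $A_{m,\infty}$ is free on $V_1\oplus\dots\oplus V_m$ (Proposition~\ref{prop:presentation}). The fundamental classes $\sigma_k\in H^0(V_k)$ make it an algebra over $T=\Lambda[\sigma_1,\dots,\sigma_m]$. The \emph{stable homology} $\overline A_{m,\bn}$ is the colimit of the weight pieces of $A_{m,\bn}$ under multiplication by the $\sigma_k$. Restriction to a smooth point of $X_{\mathrm{red}}$ is a map $V\to\Lambda$ sending the fundamental class to $1$. It induces a map of $T$-algebras $\epsilon\colon A_{m,\infty}\to T$, and hence an augmentation $\overline A_{m,\infty}\to\overline T=\Lambda$.

\begin{thm}[Densities; {\cite[\S\S7.2, 7.5, 7.7]{Ho}}]\label{thm:density}
There are natural equivalences of commutative algebras
\[
 \Lambda\otimes_{A_{m,\infty}}A_{m,\bn}\simeq\Sym(W[1]),\qquad
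 \Lambda\otimes_{\overline A_{m,\infty}}\overline A_{m,\bn}\simeq\oblv\bigl(\Lambda\otimes_{A_{m,\infty}}A_{m,\bn}\bigr),
\]
where $\oblv$ forgets the weights.\footnote{The hypothesis $d\geq1$ is needed for the second equivalence: if $X$ is a point, then $\overline A_{m,\bn}=0$.} Forgetting the colors identifies the first density (graded by total weight) and the second with the corresponding densities for $(m,\bn)=(1,N)$. In particular, both depend only on $X$ and $N$. If $X$ comes from a scheme over $\mathbb F_q$, all these equivalences can be taken Frobenius equivariant.
\end{thm}

\begin{thm}[Stability; {\cite[\S7.4]{Ho}}]\label{thm:stability}
Let $s=2$ if $(d,m,\bn)=(1,1,2)$, and let $s=1$ in every other case, including $\bn=\infty$. The map
\[
 \sigma_k\colon H^c(A_{m,\bn})_{\bd}\to H^c(A_{m,\bn})_{\bd+\one_k}
\]
is an isomorphism if $d_k\geq sc$, and is injective if $d_k\geq s(c-1)$.
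\end{thm}

Both theorems are read off from a presentation of $A_{m,\bn}$.

\begin{prop}\label{prop:presentation}
There is a natural equivalence of algebras $A_{m,\infty}\simeq\Sym(V_1\oplus\dots\oplus V_m)$, and a natural equivalence of $A_{m,\infty}$-algebras
\[
 A_{m,\bn}\simeq A_{m,\infty}\otimes_{\Sym W}\Lambda .
\]
Here $\Sym W$ acts through the map
\[
 \Delta\colon W\to V_1^{\otimes n_1}\otimes\dots\otimes V_m^{\otimes n_m}\to A_{m,\infty}
\]
given by pushforward along the diagonal $X\to X^N$, followed by multiplication.
\end{prop}

\subsubsection{}
If $X$ were a discrete set, $A_{m,\infty}$ would be a polynomial ring with a variable $x_{p,k}$ for each point $p$ and color $k$. The proposition would then say that the monomials $x_p^{\bn}=\prod_kx_{p,k}^{n_k}$ form a regular sequence, which is clear because they share no variables. Our proof consists in observing that this case implies the general one. Addition of cycles is a finite map, so taking stalks is a tensor functor, and this functor replaces $X$ by the set $X(\Bbbk)$.

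\subsection{Links to the literature}
\subsubsection{}
The shortest earlier approach that we know is that of Randal-Williams~\cite{RW}. With Ho, in the appendix to that paper, he proves a space-level form of Proposition~\ref{prop:presentation} for manifolds and $n_1=\dots=n_m$. The presentation, and the plan of deducing stability and densities from it, are taken from there. Their proof first constructs equivariant cell structures and neighborhoods of fat diagonals in order to establish cofibration properties. It then proves a homotopical flatness statement by induction along the Arnol'd--Segal filtration, and finally passes from spaces to chains. Here the cofibration and flatness lemmas are both replaced by the stalk formula of Lemma~\ref{lem:fiber}. No triangulation, filtration or induction remains, and the argument applies equally to singular schemes and in positive characteristic. We do not recover their statements about spaces.

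\subsubsection{}
The paper~\cite{RW} was inspired by Banerjee~\cite{Ban}, who uses symmetric semisimplicial resolutions of sheaves to construct a spectral sequence for such spaces, in the $\ell$-adic setting too. The additive form of the presentation is stated in~\cite[Remark~1.1]{Ban}. Das and Howe~\cite{DH} recover her spectral sequence from a fiberwise criterion for cohomological descent. Testing an inclusion-exclusion resolution point by point is therefore a known idea. What we add is that the test is a tensor functor. No special resolution then has to be built, and the algebra structures required by Theorem~\ref{thm:density} are present from the start.

\subsubsection{}
Convolution of sheaves on symmetric powers is a standard construction; see~\cite[\S6.1]{Ho} and~\cite{KS}. The formula for $A_{m,\infty}$ is the symmetric K\"unneth formula of~\cite[XVII, 5.5]{SGA4}, which we reprove along the way. Proving stability by dividing out the fundamental class follows~\cite[\S5.3]{Knu} and~\cite[\S2.3]{RW}. A comment in the source file of~\cite{Ho} also proposes it for Chevalley complexes.

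\subsection{Plan of the paper}
In \S\ref{sec:prelim} we list the standard facts that we use. In \S\ref{sec:stability} we prove a stability lemma, and in \S\ref{sec:sheaves} we introduce the stalk functor. The three results above are proved in \S\ref{sec:main}. Finally, \S\ref{sec:fact} identifies our algebras with the factorization cohomology used in~\cite{Ho} and recovers the two general stability theorems of that paper. Nothing before \S\ref{sec:fact} depends on it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{ss:conventions}
We use either $\ell$-adic sheaves, with $\Lambda=\mathbb Q_\ell$ or $\overline{\mathbb Q}_\ell$ and $\ell$ invertible in $\Bbbk$, or constructible sheaves for the classical topology, with $\Bbbk=\mathbb C$ and $\Lambda$ any field of characteristic $0$. If $X$ is not quasi-projective, $\Sym^{\bd}X$ is understood as an algebraic space, which changes nothing below.

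Degrees are cohomological. Complexes of $\Lambda$-vector spaces are taken in the derived $\infty$-category, and their relative tensor products are derived. An \emph{algebra} is a unital commutative algebra in complexes, usually graded by weight. Since $\Lambda$ has characteristic $0$, it can be represented by a commutative dg algebra (cdga). A cdga is \emph{quasi-free} on a graded vector space $U$ if its underlying graded algebra is $\Sym U$.

\subsection{Sheaves}\label{ss:sheaves}
Until \S\ref{sec:fact}, a sheaf is an ordinary constructible sheaf, not a complex. The proofs of the main theorems use three standard facts~\cite{SGA4}.
\begin{enumerate}[(S1)]
\item Stalks are exact and finite dimensional, and a sheaf whose stalks at all $\Bbbk$-points vanish is zero. For a finite map $f$, the functor $f_*=f_!$ is exact and $(f_*F)_y=\bigoplus_{f(x)=y}F_x$.
\item The complex $R\Gamma_c(Y,F)$ has finite dimensional total cohomology, and is unchanged by finite pushforward and by extension by zero. The K\"unneth formula holds:
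\[
 R\Gamma_c(Y\times Y',F\boxtimes G)\simeq R\Gamma_c(Y,F)\otimes R\Gamma_c(Y',G).
\]
\item $H^i_c(X)=0$ for $i>2d$, and $H^{2d}_c(X)\simeq\Lambda(-d)$.
\end{enumerate}
The equivalences in (S2) are coherently natural, associative and commutative~\cite{LZ,Vol}. This is the formalism in which the algebras of~\cite{Ho} are defined as well. By (S3), $H^*(V)$ lies in degrees $\geq0$, with $H^0(V)$ spanned by the fundamental class, and $H^*(W)$ lies in degrees $\geq2d(N-1)\geq2$.

\subsection{Derived quotients}
For an algebra $B$ and a map of complexes $f\colon U\to B$, put
\[
 B\dq U=B\otimes_{\Sym U}\Lambda .
\]
\begin{enumerate}[(Q1)]
\item For any algebra map $B\to B'$, we have $B'\otimes_B(B\dq U)\simeq B'\dq U$.
\item A nullhomotopy of $f$ gives an equivalence of $B$-algebras $B\dq U\simeq B\otimes\Sym(U[1])$.
\item Represent $B$ by a cdga, and $f$ by a chain map $H^*(U)\to B$. Then $B\dq U$ is represented by the Koszul complex $B\otimes\Sym(H^*(U)[1])$, in which the generator corresponding to $u$ has differential $f(u)$.
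\end{enumerate}
Here (Q1) is associativity of the tensor product. Since $\Sym$ preserves pushouts, $\Lambda\dq U\simeq\Sym(U[1])$, and (Q2) follows from (Q1). For (Q3), resolve $\Lambda$ over $\Sym H^*(U)$ by the symmetric algebra on the cone of the identity of $H^*(U)$.

\section{Generalities on homological stability}\label{sec:stability}
This section contains the two algebraic observations that we need about multiplication by $\sigma_k$.

\subsection{Stabilization}\label{ss:stabilization}
Let $E$ be a weight-graded dg module over $T$. By the construction of direct limits,
\[
 \overline E=\colim_{\bd}E_{\bd}=E/(\sigma_1-1,\dots,\sigma_m-1)E .
\]
This functor is exact, so it agrees with its derived functor. Thus stabilization is base change along the map $T\to\Lambda$, $\sigma_k\mapsto1$. In particular, it takes algebras to algebras and commutes with relative tensor products.

\subsection{A stable range}
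\begin{lem}\label{lem:range}
Let $B$ be a weight-graded cdga which is quasi-free on a cocycle $\sigma_k$, of degree $0$ and weight $\one_k$, and on further homogeneous generators of degrees $\geq0$. Fix $c\geq0$ and nonnegative numbers $s$ and $s_i$ $(i\neq k)$. Suppose that every further generator of degree $j\leq c$ and weight $\mathbf a$ satisfies
\begin{equation}\label{eq:slope}
 a_k\leq sj+\sum_{i\neq k}s_ia_i .
\end{equation}
If $d_k\geq sc+\sum_{i\neq k}s_id_i$, then $\sigma_k\colon B_{\bd}\to B_{\bd+\one_k}$ is an isomorphism on $H^j$ for $j\leq c$, and is injective on $H^{c+1}$.
\end{lem}

\begin{proof}
The map of complexes is injective. Its cokernel has as a basis the monomials of weight $\bd+\one_k$ in the further generators. If one of them had degree $\leq c$, adding~\eqref{eq:slope} over its factors would give $d_k+1\leq sc+\sum_{i\neq k}s_id_i$. So the cokernel vanishes in degrees $\leq c$, and the long exact sequence gives the claim.
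\end{proof}

\section{Sheaves on symmetric powers}\label{sec:sheaves}
We define an abelian tensor category and two tensor functors on it. The functor $\Gamma$ produces the algebras that we want to understand, and the functor $\Phi$ produces polynomial rings.

\subsection{Two tensor functors}
Let $\mathcal C$ be the \emph{opposite} of the category of sheaves on $M$ that are constructible on each $\Sym^{\bd}X$. We take the opposite so that Borel--Moore chains are covariant. The map $\add\colon M\times M\to M$ is finite. Hence
\[
 F\star G=\add_*(F\boxtimes G)
\]
is a symmetric monoidal structure on $\mathcal C$ that is exact in each variable. Define
\[
 \Phi(F)=\bigoplus_{D\in M(\Bbbk)}(F_D)^\vee,\qquad
 \Gamma(F)=\bigoplus_{\bd}R\Gamma_c(\Sym^{\bd}X,F)^\vee\tw{d|\bd|}.
\]

\begin{lem}\label{lem:fiber}
The functor $\Phi$ from $\mathcal C$ to vector spaces is symmetric monoidal, exact and faithful. In particular, it detects isomorphisms and exact sequences.
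\end{lem}

\begin{proof}
By (S1), $\Phi$ is exact and kills no nonzero object, so it is faithful. Also by (S1),
\[
 (F\star G)_D=\bigoplus_{D'+D''=D}F_{D'}\otimes G_{D''},
\]
compatibly with units, associativity and symmetry. Dualize and sum over $D$.
\end{proof}

\subsubsection{}
By (S2), $\Gamma$ is a symmetric monoidal functor to weight-graded complexes; the shifts introduce no signs because they are even. It is the restriction of an exact functor on complexes of sheaves that are bounded in each weight.

If $F$ vanishes in weight $\mathbf 0$, the free commutative algebra $\Sym F=\bigoplus_r(F^{\star r})_{\Sigma_r}$ is a finite sum in each weight, and so lies in $\mathcal C$. Both $\Phi$ and $\Gamma$ commute with $\Sym$, since in characteristic $0$ the coinvariants are the image of the averaging idempotent.

\subsection{The algebras}\label{ss:algebras}
For $f\colon Y\to M$ a finite map or an open embedding, let $\ul Y\in\mathcal C$ be the sheaf $f_!\Lambda_Y$. Then $\Phi(\ul Y)$ has basis $Y(\Bbbk)$, while $\Gamma(\ul Y)$ is $\BM(Y)$, shifted and twisted in each weight. A finite map $g\colon Y\to Y'$ over $M$ gives a morphism $\ul Y\to\ul{Y'}$ in $\mathcal C$, coming from $\Lambda_{Y'}\to g_*\Lambda_Y$. Under $\Phi$ it acts on bases by $g$, and under $\Gamma$ it is proper pushforward.

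\subsubsection{}
For $Y,Y'$ finite over $M$, we have $\ul Y\star\ul{Y'}=\ul{Y\times Y'}$. The unit of $\mathcal C$ is $\ul{\mathrm{pt}}$, supported at the empty cycle. Addition therefore makes $\ul M$ a commutative algebra in $\mathcal C$. Its image under $\Phi$ is the monoid algebra of $M(\Bbbk)$, which is the polynomial ring
\[
 P=\Lambda[\,x_{p,k} : p\in X(\Bbbk),\ 1\leq k\leq m\,].
\]

The extension by zero of $\Lambda_Z$ is a subsheaf of $\Lambda_M$, so in $\mathcal C$ we have an epimorphism $\ul M\to\ul Z$. Under $\Phi$ it kills exactly the cycles outside $Z$. It thus becomes the quotient map $P\to P/(x_p^{\bn})_p$. By Lemma~\ref{lem:fiber} its kernel is an ideal, and $\ul Z$ is a quotient algebra of $\ul M$. Applying $\Gamma$ gives the algebra map $A_{m,\infty}\to A_{m,\bn}$ of \S\ref{sss:algebras}.

\section{Cohomology of generalized configuration spaces}\label{sec:main}
We now prove the results stated in the introduction, starting with the presentation.

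\subsection{The presentation}
\begin{proof}[Proof of Proposition~\ref{prop:presentation}]
Let $\mathcal V=\bigoplus_k\ul{\Sym^{\one_k}X}$. Let $\mathcal W=\ul X$, formed with the finite map $X\to M$, $p\mapsto\bn p$, and let $\mathcal S=\Sym\mathcal W$. Thus $\Gamma(\mathcal V)=\bigoplus_kV_k$ and $\Gamma(\mathcal W)=W$. The morphisms from $\mathcal V$ and $\mathcal W$ to $\ul M$ extend to algebra maps $\Sym\mathcal V\to\ul M$ and $\mathcal S\to\ul M$.

Under $\Phi$, the first map becomes the identity of $P$. So it is an isomorphism, and applying $\Gamma$ proves the first assertion. The map $p\mapsto\bn p$ is the diagonal $X\to X^N$ followed by addition, so $\Gamma$ takes $\mathcal W\to\ul M$ to $\Delta$.

Now consider the square of algebras in $\mathcal C$ on the left, and its image under $\Phi$ on the right:
\[
\xymatrix{
 \mathcal S\ar[r]\ar[d] & \ul M\ar[d] && \Lambda[\,y_p : p\in X(\Bbbk)\,]\ar[rr]^-{y_p\mapsto x_p^{\bn}}\ar[d] && P\ar[d]\\
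 \ul{\mathrm{pt}}\ar[r] & \ul Z && \Lambda\ar[rr] && P/(x_p^{\bn})_p .
}
\]
The left square commutes because the right one does. It gives an augmentation of the normalized bar complex of $\ul M$ over $\mathcal S$,
\begin{equation}\label{eq:bar}
 \cdots\to\ul M\star\mathcal S_+\star\mathcal S_+\to\ul M\star\mathcal S_+\to\ul M\to\ul Z\to0,
\end{equation}
where $\mathcal S_+$ is the augmentation ideal.

Since the $x_p^{\bn}$ share no variables, every monomial of $P$ is uniquely a product of powers of them times a monomial divisible by none of them. Hence $P$ is free over $\Lambda[y_p]$, and $\Tor^{\Lambda[y_p]}_*(P,\Lambda)$ is $P/(x_p^{\bn})_p$ in degree $0$. This says that $\Phi$ takes~\eqref{eq:bar} to an exact sequence. By Lemma~\ref{lem:fiber}, \eqref{eq:bar} is exact.

The sequence~\eqref{eq:bar} is finite in each weight, because $\mathcal S_+$ vanishes in weight $\mathbf 0$. As $\Gamma$ is exact and symmetric monoidal, the bar construction of $\Gamma(\ul M)$ over $\Gamma(\mathcal S)=\Sym W$ therefore maps to $\Gamma(\ul Z)$ by an equivalence. In other words, the algebra map $A_{m,\infty}\otimes_{\Sym W}\Lambda\to A_{m,\bn}$ induced by the left square is an equivalence.
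\end{proof}

By (Q3), we obtain a model with finitely many generators.

\begin{cor}\label{cor:model}
The algebra $A_{m,\bn}$ is represented by the quasi-free cdga
\[
 \Sym\bigl(H^*(V_1)\oplus\dots\oplus H^*(V_m)\oplus H^*(W)[1]\bigr).
\]
Its differential is zero on each $H^*(V_k)$. On $H^*(W)[1]$ it is $H^*(\Delta)$, the transpose of the $N$-fold cup product on $H^*_c(X)$ followed by multiplication. For $\bn=\infty$, the last summand is omitted.
\end{cor}

\subsection{Homological stability}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Apply Lemma~\ref{lem:range}, with all $s_i=0$, to the model of Corollary~\ref{cor:model}. The generators from $V_i$ with $i\neq k$ have $a_k=0$. Those from $V_k$, other than $\sigma_k$, have $a_k=1$ and degree $\geq1$. For those from $W[1]$, we need
\[
 n_k\leq s\,\bigl(2d(N-1)-1\bigr).
\]
If $m\geq2$, this holds with $s=1$, since $n_k\leq N-1\leq 2(N-1)-1$. If $m=1$, then $n_k=N$, and it holds with $s=1$ unless $(d,N)=(1,2)$. In that case it holds with $s=2$.
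\end{proof}

\subsection{Densities}
\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Proposition~\ref{prop:presentation} and (Q1), base change along $\epsilon$ gives
\[
 T\otimes_{A_{m,\infty}}A_{m,\bn}\simeq T\dq W .
\]
The attaching map $\epsilon\Delta$ lands in $T_{\bn}=\Lambda$. The group $\pi_i\Map(W,\Lambda)=\Hom(H^i(W),\Lambda)$ vanishes for $i=0,1$. So $\epsilon\Delta$ has a nullhomotopy, unique up to homotopy, and (Q2) gives an equivalence of $T$-algebras
\begin{equation}\label{eq:constant}
 T\otimes_{A_{m,\infty}}A_{m,\bn}\simeq T\otimes\Sym(W[1]).
\end{equation}
Setting all $\sigma_k=0$ on the left gives $\Lambda\otimes_{A_{m,\infty}}A_{m,\bn}$. By \S\ref{ss:stabilization}, setting all $\sigma_k=1$ gives $\Lambda\otimes_{\overline A_{m,\infty}}\overline A_{m,\bn}$. On the right, both operations give $\Sym(W[1])$. This proves the two displayed equivalences.

Now grade by total weight. Forgetting the colors is the algebra map $A_{m,\infty}\to A_{1,\infty}$ that sends each $V_k$ identically to $V$. By the definition of $\Delta$, it carries the map $\Delta$ for $(m,\bn)$ to the map $\Delta$ for $(1,N)$. Hence (Q1) gives
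\[
 A_{1,\infty}\otimes_{A_{m,\infty}}A_{m,\bn}\simeq A_{1,N}.
\]
Base change along $\epsilon\colon A_{1,\infty}\to\Lambda[\sigma]$, and set $\sigma=0$ or $\sigma=1$. The composite $A_{m,\infty}\to\Lambda$ is then $\epsilon$ followed by setting all $\sigma_k$ to $0$ or to $1$, respectively. This identifies each density for $(m,\bn)$ with the one for $(1,N)$.

Finally, let $X$ come from $\mathbb F_q$. Our only choices were $\epsilon$ and the nullhomotopy. The map $V\to\Lambda$ of \S\ref{sss:augmentation} is Frobenius equivariant if the chosen point is rational, and in general we replace it by its average over the Frobenius orbit of that point. The space of equivariant maps $W\to\Lambda$ is $\Map(W,\Lambda)^{h\mathbb Z}$, which is connected because $\Map(W,\Lambda)$ is simply connected. So the nullhomotopy can be chosen equivariantly.
\end{proof}

\subsection{Decategorifications}
We indicate how the numerical coincidences of~\cite{FWW} and~\cite[\S\S7.6--7.7]{Ho} appear.

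\subsubsection{}
If all $N$-fold cup products in $H^*_c(X)$ vanish, so does the differential in Corollary~\ref{cor:model}. Then $\overline A_{m,\bn}\simeq\overline A_{m,\infty}\otimes\Sym(W[1])$. The ratio of the stable Poincar\'e series is therefore the Poincar\'e series of $\Sym(W[1])$, which depends on $\bn$ only through $N$.

\subsubsection{}
Let $X$ come from $X_0$ over $\mathbb F_q$. The dual of $H^i_c(X)$ sits in $W[1]$ in degree $2dN-i-1$, with Tate twist $-dN$. The alternating trace of the inverse of geometric Frobenius on the stable density is thus
\[
 \prod_i\det\bigl(1-q^{-dN}\Frob\mid H^i_c(X)\bigr)^{(-1)^i}=\zeta_{X_0}(dN)^{-1},
\]
by Grothendieck's formula for the zeta function. The series converges absolutely, since the eigenvalues of $\Frob$ on $H^*_c(X)$ have absolute value at most $q^d$~\cite[3.3.4]{Del}.

\section{Chevalley complexes and factorization cohomology}\label{sec:fact}
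The remaining results in the introduction of~\cite{Ho} concern more general algebras. We derive them from Lemma~\ref{lem:range} and Proposition~\ref{prop:presentation}.

\subsection{Cohomological Chevalley complexes}
Call an algebra $B$ \emph{connected} if $B_{\mathbf 0}=\Lambda$. We recall the usual construction of a minimal model.

\begin{lem}\label{lem:cells}
A connected algebra $B$ is the colimit of a sequence $B^0=\Lambda$, $B^r=B^{r-1}\dq(U_r[-1])$, where $U_r$ is a graded vector space of total weight $r$. Thus $B$ has a quasi-free model on $U(B)=\bigoplus_rU_r$. The space $U(B)$ is the cohomology of the derived indecomposables of $B$.
\end{lem}

\begin{proof}
Suppose that $B^{r-1}\to B$ is an equivalence in total weights $<r$. Let $U_r[-1]$ be its fiber in total weight $r$, replaced by its cohomology. The map then extends to $B^r$, and becomes an equivalence in total weights $\leq r$. Now apply (Q3). The differential of a generator is a polynomial in generators of lower weight, so it vanishes in the indecomposables.
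\end{proof}

\subsubsection{}
Let $\mathfrak a$ be a dg Lie coalgebra in nonzero weights. Its unital Chevalley complex $\coChev^{\mathrm{un}}\mathfrak a$ is $\Sym(\mathfrak a[-1])$, with the cobracket added to the differential. Its derived indecomposables are $\mathfrak a[-1]$.\footnote{The same holds for the $\infty$-categorical definition used in~\cite{Ho}: in nonzero weights, $\coChev$ is inverse to the functor of derived indecomposables shifted by $[1]$, by~\cite[Proposition~4.1.2]{FG}. This is needed only to match definitions.} One calls $\mathfrak a$ \emph{strongly unital} if $H^*(\mathfrak a)$ lies in degrees $\geq-1$ and $H^{-1}(\mathfrak a)$ has a given basis $\sigma_1,\dots,\sigma_m$ of weights $\one_1,\dots,\one_m$.

\begin{cor}[{\cite[\S5.1]{Ho}}]
Let $\mathfrak a$ be strongly unital, and fix $k,c,s,s_i$ as in Lemma~\ref{lem:range}. Suppose that~\eqref{eq:slope} holds whenever $1\leq j\leq c$ and $H^{j-1}(\mathfrak a)$ is nonzero in weight $\mathbf a$. Then the conclusion of Lemma~\ref{lem:range} holds for $B=\coChev^{\mathrm{un}}\mathfrak a$.
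\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:range} to the model of Lemma~\ref{lem:cells}, which is quasi-free on $H^*(\mathfrak a)[-1]$. The generators $\sigma_i$ with $i\neq k$ satisfy~\eqref{eq:slope} because they have $a_k=0$.
\end{proof}

\subsection{Factorization cohomology}
We recall the definition from~\cite[\S6.3]{Ho}, now using derived functors on ind-constructible complexes. Choose a compactification $u\colon X\to\overline X$, with structure map $\pi\colon\overline X\to\mathrm{pt}$, and put $F=u_*\omega_X$. Then $F\otimes^!F\simeq F$ and $\pi_!F=\BM(X)$. The functor $\pi^!$ on non-unital commutative algebras has a left adjoint $\pi_?$. The factorization cohomology of a connected algebra $B$, with augmentation ideal $B_+$, is
\[
 \textstyle\int_XB=\Lambda\oplus\pi_?(F\otimes B_+).
\]

\subsubsection{}
The functor $F\otimes-$ preserves colimits and tensor products, so it preserves free non-unital algebras and colimits of non-unital algebras. The left adjoint $\pi_?$ preserves colimits. Comparing right adjoints shows that it takes the free algebra on $G$ to the free algebra on $\pi_!G$. So $\int_X$ preserves colimits, and for $U$ in nonzero weights,
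\begin{equation}\label{eq:integral}
 \textstyle\int_X\Sym U\simeq\Sym(\BM(X)\otimes U),\qquad
 \int_X(B\dq U)\simeq\bigl(\int_XB\bigr)\dq(\BM(X)\otimes U).
\end{equation}

\begin{prop}[{\cite[\S7.1]{Ho}}]
Let $z_k$ span $\Lambda\tw d$ in weight $\one_k$. Then $\int_X$ takes the quotient map
\[
 \Lambda[z_1,\dots,z_m]\to\Lambda[z_1,\dots,z_m]/(z_1^{n_1}\cdots z_m^{n_m})
\]
to the algebra map $A_{m,\infty}\to A_{m,\bn}$.
\end{prop}

\begin{proof}
A monomial is not a zero divisor, so the quotient is a derived quotient by (Q3). By~\eqref{eq:integral}, its factorization cohomology is $\Sym(\bigoplus_kV_k)\dq W$. By Proposition~\ref{prop:presentation}, it remains to see that the attaching map is $\Delta$. We omit shifts and twists.

The unit of the adjunction $\pi_?\dashv\pi^!$ is an algebra map. Hence the attaching map is multiplication, preceded by the map $\pi_!F\to(\pi_!F)^{\otimes N}$ adjoint to
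\[
 F\simeq F^{\otimes^!N}\to(\pi^!\pi_!F)^{\otimes^!N}\simeq\pi^!\bigl((\pi_!F)^{\otimes N}\bigr).
\]
Let $\delta\colon\overline X\to\overline X^N$ be the diagonal, so that $F^{\otimes^!N}=\delta^!F^{\boxtimes N}$. The adjoint map is obtained by taking global sections of the counit $\delta_!\delta^!F^{\boxtimes N}\to F^{\boxtimes N}$. Since $F^{\boxtimes N}=(u^N)_*\omega_{X^N}$, base change identifies it with pushforward along $X\to X^N$.
\end{proof}

The map $z_k\mapsto z$ takes the relation to $z^N$. So the comparison of colors that it induces, which is the one in~\cite[\S7.5]{Ho}, is the one used in our proof of Theorem~\ref{thm:density}.

\begin{cor}[{\cite[\S6.5]{Ho}}]
Let $B$ be a connected algebra such that $U(B)$ is finite dimensional and lies in degrees $\geq2d$. Suppose that its part of degree $2d$ is one copy of $\Lambda\tw d$ in each of the weights $\one_1,\dots,\one_m$. Then there is an $s$ such that, for all $k$ and $c$, the map
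\[
 \textstyle\sigma_k\colon H^c(\int_XB)_{\bd}\to H^c(\int_XB)_{\bd+\one_k}
\]
is an isomorphism whenever $d_k\geq sc$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:cells}, \eqref{eq:integral} and (Q3), $\int_XB$ has a quasi-free model on $H^*(\BM(X))\otimes U(B)$. By (S3), its generators are the cocycles $\sigma_1,\dots,\sigma_m$ in degree $0$ and finitely many generators of positive degree. Apply Lemma~\ref{lem:range} with all $s_i=0$ and with $s$ the largest total weight of a generator.
\end{proof}

\end{document}
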